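\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\Last}{Last}
\DeclareMathOperator{\Hist}{Hist}
\DeclareMathOperator{\Visit}{Visit}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\MPen}{MPenalty}
\DeclareMathOperator{\RPen}{RPenalty}
\DeclareMathOperator{\Win}{Win}

\title{Permissive Equilibria in Reachability Games\\ via a Single B\"uchi Game}
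\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-strategy allows a set of moves after each history and pays a penalty for
the moves it blocks. Goeminne and Monmege proved that, in multiplayer
reachability games, the existence of a permissive Nash or subgame perfect
equilibrium with bounded penalties is decidable in PSPACE when the bounds are
written in unary, also if some players are required to win in one outcome or in
all of them. We give a short proof of this theorem. All its variants reduce to
one two-player B\"uchi game, in which a cycle can be closed after polynomially
many rounds. The proof also works for bounds written in binary, a case that
Goeminne and Monmege left open, and it covers retaliation penalties for Nash
equilibria.
\end{abstract}

\section{Introduction}

In \emph{synthesis}, a system is modelled as a game on a graph and a controller
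is obtained as a strategy. When several components pursue their own goals, the
object to be synthesized is an \emph{equilibrium}. This may be a Nash
equilibrium, from which nobody gains by deviating alone, or a subgame perfect
equilibrium, which keeps this property after every history.

A strategy is fragile, because it is of no help if its one recommended move
turns out to be unavailable. A \emph{multi-strategy} offers a set of moves
instead, and a \emph{penalty} charged for each blocked move measures how
restrictive it is. A profile of multi-strategies is a \emph{permissive
equilibrium} if every way of resolving its choices gives an equilibrium. The
question is whether there is one with small penalties in which designated
players reach their targets.

\paragraph{Related works}
Permissive strategies for two-player games appear in~\cite{BJW02}, and penalties
in~\cite{BDMR09}. Permissive equilibria and the problems considered here are due
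to Goeminne and Monmege~\cite{GM25}, who proved membership in PSPACE for unary
thresholds. Their proof is the only one we know of. It describes Nash equilibria
by good trees, using punishments by coalitions. It describes subgame perfect
equilibria by good forests, using a choice of representative subgames and the
equivalence with weak subgame perfect equilibria. Each infinite tree is then cut
into a core, an expanded core and completed branches, and is compressed to a
symbolic tree of polynomial height. Finally, an alternating machine guesses
these symbolic trees.

We keep several ideas from~\cite{GM25}. Our stability condition merges their
resistance to internal and to external deviations. Our positions resemble the
labels used in their compression argument, which record who has won, who must
win, who must lose, and the penalties. Like them, we use alternation and count
deviations through the growing set of players who have won. Games in which a
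Prover defends an equilibrium against a Challenger are an established tool for
ordinary strategies~\cite{Meunier16,BRV23,BRRV25}. Stopping a game at its first
cycle is also classical~\cite{EM79,AR17}. Pareto-minimal cost vectors are used
by Brihaye and Goeminne~\cite{BG23} for two-player multi-weighted reachability
games, where they also obtain a PSPACE bound.

\paragraph{Contribution}
We prove the theorem of~\cite{GM25} in three steps. First, one condition on
histories, read off the definition of an equilibrium, characterizes both kinds
of permissive equilibria. Second, this condition and all the other constraints
are expressed by one B\"uchi game. Third, a winning Prover can force a position
of that game to repeat within polynomially many rounds. No trees or forests have
to be built or compressed, and the six problems are handled together. The only
results we import are the positional determinacy of finite B\"uchi games and the
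equality $\mathrm{AP}=\mathrm{PSPACE}$.

The resulting statement (Theorem~\ref{thm:main}) is stronger in two respects.
Thresholds may be written in binary, which answers a question raised in the
conclusion of~\cite{GM25}. Retaliation penalties may also be bounded for Nash
equilibria, whereas~\cite{GM25} bounds them only for subgame perfect equilibria.

\section{Multiplayer reachability games}

A \emph{reachability game} has players $N=\{1,\dots,n\}$, a finite directed
graph $(V,E)$, a partition $(V_i)_{i\in N}$ of $V$, target sets
$F_i\subseteq V$, and an initial vertex $v_0$. Player $i$ \emph{owns} the
vertices of $V_i$. Every vertex $v$ has a non-empty set $\Succ(v)$ of successors.

\emph{Histories} and \emph{plays} are the finite and the infinite paths starting
in $v_0$. A history $h$ has last vertex $\Last(h)$, and $h\in\Hist_i$ means that
$\Last(h)\in V_i$. A path \emph{extends} each of its prefixes, itself included.
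For a vertex, history or play $x$, let $\Visit(x)$ be the set of players $i$
such that $x$ contains a vertex of $F_i$. Player $i$ \emph{wins} a play $\rho$
if $i\in\Visit(\rho)$, and \emph{loses} it otherwise.

A \emph{strategy profile} $\sigma$ maps each history $h$ to a successor of
$\Last(h)$. Its restriction to $\Hist_i$ is the strategy of player $i$. Let
$\langle\sigma\rangle_h$ be the play that extends $h$ by following $\sigma$. We
call $\sigma$ an \emph{equilibrium after $h$} if no player $i$ loses
$\langle\sigma\rangle_h$ but wins $\langle\sigma'\rangle_h$ for some $\sigma'$
that agrees with $\sigma$ outside $\Hist_i$. It is a \emph{Nash equilibrium}
(NE) if it is an equilibrium after $v_0$, and a \emph{subgame perfect
equilibrium} (SPE) if it is an equilibrium after every history.

\paragraph{B\"uchi games}
We also need finite two-player games between Prover (she) and Challenger (he).
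In each round, Prover picks a move available at the current position, Challenger
picks a reply, and these choices determine the next position. We call the
resulting sequence a \emph{run}. Prover wins a run if it visits \emph{accepting}
positions infinitely often. In particular, she loses if she has no move. A
strategy is \emph{positional} if it depends only on the current position and,
for Challenger, on the move just made.

\begin{theorem}[Positional determinacy, see \cite{Zielonka98,GTW02}]
\label{thm:det}
In a finite B\"uchi game there is a set $\RR$ of positions such that one
positional strategy of Prover wins from every position in $\RR$, and one
positional strategy of Challenger wins from every position outside $\RR$.
\end{theorem}

\section{Permissiveness in strategies}

The notions of this section are those of~\cite{GM25}. A \emph{multi-strategy
profile} $\Theta$ maps each history $h$ to a non-empty set
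$\Theta(h)\subseteq\Succ(\Last(h))$. Write $\sigma\lesssim\Theta$ if
$\sigma(h)\in\Theta(h)$ for all $h$. Then $\Theta$ is a \emph{permissive NE}
(resp.\ \emph{permissive SPE}) if every $\sigma\lesssim\Theta$ is an NE
(resp.\ an SPE).

The step from $h$ to $hu$ is \emph{allowed} if $u\in\Theta(h)$, and
\emph{blocked} otherwise. It is \emph{taken by} the owner of $\Last(h)$. A
history is \emph{consistent} if all its steps are allowed. Among the plays
extending $h$, we single out two non-empty sets:
\begin{itemize}
\item $\Out(h)$, the plays in which every step after $h$ is allowed;
\item $\Dev_i(h)\supseteq\Out(h)$, the plays in which every blocked step after
$h$ is taken by player $i$.
\end{itemize}
Thus $\Out(v_0)$ is the set of outcomes $\langle\sigma\rangle_{v_0}$ with
$\sigma\lesssim\Theta$.

Edges carry weights $w\colon E\to\N$. For $v\in V_i$ and $A\subseteq\Succ(v)$,
let $c(v,A)\in\N^n$ be the vector whose $i$-th entry is
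$\sum_{u\in\Succ(v)\setminus A}w(v,u)$ and whose other entries are $0$. Order
and suprema of vectors are componentwise. The worst-case penalty from a history
$h=h_0\cdots h_k$ on is
\[
\Pen(h)=\sup_{\rho\in\Out(h)}\ \sum_{\ell\ge k}
c\bigl(\rho_\ell,\Theta(\rho_0\cdots\rho_\ell)\bigr)\ \in(\N\cup\{\infty\})^n .
\]
Separating the first term of the sum gives
\begin{equation}\label{eq:pen}
c(\Last(h),\Theta(h))+\Pen(hu)\le\Pen(h)\qquad\text{for all }u\in\Theta(h).
\end{equation}

\begin{definition}[Penalties]
The \emph{main} and \emph{retaliation penalties} of player $i$ are
\[
\MPen_i=\Pen_i(v_0),\qquad
\RPen_i=\sup\{\Pen_i(h)\mid h\in\Hist_i\text{ is not consistent}\},
\]
with $\sup\emptyset=0$.
\end{definition}

\begin{definition}[Weakly and strongly winning]
$\Theta$ is \emph{weakly} (resp.\ \emph{strongly}) \emph{winning} for
$\Win\subseteq N$ if $\Win\subseteq\Visit(\rho)$ for some (resp.\ every)
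$\rho\in\Out(v_0)$.
\end{definition}

Each of the following problems has an NE version and an SPE version. The input
is a weighted game, thresholds $m,r\in(\N\cup\{\infty\})^n$ and, for the last
two, a set $\Win\subseteq N$.

\begin{problem}[Constrained penalty]\label{pb:1}
Is there a permissive equilibrium with $\MPen\le m$ and $\RPen\le r$?
\end{problem}
\begin{problem}[Weakly winning with constrained penalty]\label{pb:2}
Is there such an equilibrium that is weakly winning for $\Win$?
\end{problem}
\begin{problem}[Strongly winning with constrained penalty]\label{pb:3}
Is there such an equilibrium that is strongly winning for $\Win$?
\end{problem}

To treat them together, fix $W_0,X_0\subseteq N$. A \emph{solution} is a
permissive equilibrium with $\MPen\le m$ and $\RPen\le r$ that is strongly
winning for $W_0$ and weakly winning for $X_0$. The three problems ask for a
solution when $(W_0,X_0)$ is $(\emptyset,\emptyset)$, $(\emptyset,\Win)$ and
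$(\Win,\emptyset)$, respectively.

\section{Characterizations of permissive equilibria}

We first express the constraints history by history, and then turn them into a
B\"uchi game.

\subsection{Characterization by stable histories}

\begin{definition}[Stable history]
A history $h\in\Hist_i$ is \emph{stable} for $\Theta$ if player $i$ wins every
play of $\Out(h)$, or if he loses every play of $\Dev_i(hu)$ for every
$u\in\Succ(\Last(h))$ with $\Theta(h)\ne\{u\}$.
\end{definition}

\begin{lemma}\label{lem:stable}
$\Theta$ is a permissive NE iff all consistent histories are stable. It is a
permissive SPE iff all histories are stable.
\end{lemma}

\begin{proof}
It suffices to prove, for each history $g$, that some $\sigma\lesssim\Theta$
fails to be an equilibrium after $g$ iff some unstable history extends $g$ by
allowed steps.

Suppose that player $i$ loses $\rho=\langle\sigma\rangle_g$ and obtains a
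winning play $\rho'$ by deviating. Let $h$ be the longest common prefix of
$\rho$ and $\rho'$, and let $u$ follow $h$ in $\rho'$. Then $h\in\Hist_i$
extends $g$ by allowed steps, $\rho\in\Out(h)$, $\rho'\in\Dev_i(hu)$ and
$\sigma(h)\in\Theta(h)\setminus\{u\}$. So $h$ is unstable.

Conversely, let $h\in\Hist_i$ be unstable and extend $g$ by allowed steps. Then
$i$ loses some $\rho\in\Out(h)$ and wins some $\rho'\in\Dev_i(hu)$, where
$\Theta(h)\ne\{u\}$. We may assume that the two plays separate right after $h$.
Indeed, if both extend $hu$, take a play of $\Out(h)$ that does not. Use it in
place of $\rho$ if $i$ loses it, and in place of $\rho'$ if he wins it. Now
choose $\sigma\lesssim\Theta$ that follows $\rho$ from $g$ on, and that follows
$\rho'$ at those prefixes of $\rho'$ that are longer than $h$ and lie outside
$\Hist_i$. These requirements concern distinct histories and prescribe allowed
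steps, so $\sigma$ exists. After $g$, player $i$ loses under $\sigma$ and wins
by deviating along $\rho'$.
\end{proof}

\begin{lemma}\label{lem:ret}
$\RPen\le r$ iff $\Pen(hu)\le r$ for every blocked step from $h$ to $hu$.
\end{lemma}

\begin{proof}
If a history $g$ is not consistent and its last blocked step leads to $hu$, then
$\Pen(g)\le\Pen(hu)$ by~\eqref{eq:pen}. This proves the ``if'' part. Conversely,
let $\RPen\le r$, let the step to $hu$ be blocked, and let $\rho\in\Out(hu)$.
From $hu$ on, player $i$ pays nothing along $\rho$ until a prefix $g\in\Hist_i$
is reached, if one ever is. Since $g$ is not consistent, he then pays at most
$\Pen_i(g)\le r_i$.
\end{proof}

\subsection{Characterization by a B\"uchi game}

In the game $\HH$ below, Prover reveals $\Theta$ along a history $h$ that
Challenger builds. Let $M$ be the largest finite threshold ($0$ if there is
none), and let $B=\{0,\dots,M,\infty\}^n$ be the set of \emph{budgets}. A
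\emph{position} is a tuple
\[
(v,I,W,X,L,e,b)\qquad\text{with }v\in V,\quad I,W,X,L\subseteq N,\quad
e\in\{0,1\},\quad b\in B .
\]
The rules will ensure that $v=\Last(h)$ and $I=\Visit(h)$, and the bit $e$ tells
whether $h$ has to be stable. The other components stand for four \emph{claims}
of Prover:
\begin{itemize}
\item[(W)] $W\subseteq\Visit(\rho)$ for every $\rho\in\Out(h)$;
\item[(X)] $X\subseteq\Visit(\rho)$ for some $\rho\in\Out(h)$;
\item[(L)] each player $j\in L$ loses every play of $\Dev_j(h)$;
\item[(B)] $\Pen(h)\le b$.
\end{itemize}

\begin{definition}[The game $\HH$]
Put $e_*=0$ for NEs and $e_*=1$ for SPEs. The initial position is
$(v_0,\Visit(v_0),W_0,X_0,\emptyset,1,m)$. A position $(v,I,W,X,L,e,b)$ is
accepting if $W\cup X\subseteq I$. If $L\cap I\neq\emptyset$, Prover has no move
there. Otherwise, with $i$ the owner of $v$, a round goes as follows.
\begin{enumerate}
\item Prover picks a move $(A,a,W',b')$ such that
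\[
a\in A\subseteq\Succ(v),\qquad W\subseteq W'\subseteq N,\qquad
b'\in B,\qquad c(v,A)+b'\le b .
\]
\item Challenger picks any $u\in\Succ(v)$.
\item The next position is
\[
\begin{array}{ll}
\bigl(u,\ I\cup\Visit(u),\ W',\ X',\ L\cup P,\ e,\ b'\bigr)
 &\text{if }u\in A\ \text{(an allowed step)},\\[3pt]
\bigl(u,\ I\cup\Visit(u),\ \emptyset,\ \emptyset,\ (L\cap\{i\})\cup P,\ e_*,\ r\bigr)
 &\text{if }u\notin A\ \text{(a blocked step)}.
\end{array}
\]
Here $X'=X$ if $u=a$, and $X'=\emptyset$ otherwise. Also, $P=\{i\}$ if $e=1$,
$i\notin W'$ and $A\ne\{u\}$, and $P=\emptyset$ otherwise.
\end{enumerate}
\end{definition}

So when $e=1$, Prover must either promise that the current player wins
($i\in W'$) or accept that he has to lose ($P=\{i\}$). These are the two cases
of stability. The vertex $a$ points towards the play required by~(X).

Two observations will be used below. First, every blocked step leads to an
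accepting position. Second, $e=1$ holds exactly at the consistent histories when
$e_*=0$, and at all histories when $e_*=1$. By Lemma~\ref{lem:stable}, being a
permissive equilibrium therefore means that $h$ is stable whenever $e=1$.

\begin{example}
Take the one-player game of~\cite[Figure~1]{GM25}. It has a loop on $v_0$, a
loop on the target $v_1$, and the edge $(v_0,v_1)$, all of weight $1$. Let
$W_0=X_0=\emptyset$. If $m_1=0$, Prover cannot block anything. If her first move
has $W'=\{1\}$, Challenger loops on $v_0$ forever. If it has $W'=\emptyset$, he
goes to $v_1$, where $1\in L\cap I$. She loses in both cases. If $m_1=r_1=1$,
she wins by always choosing $A=\{v_1\}$ and $W'=\{1\}$.
\end{example}

\begin{theorem}\label{thm:game}
A solution exists iff Prover wins $\HH$ from its initial position.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ Fix a winning strategy of Prover. For a history $h$, let
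Challenger pick the successive vertices of $h$. Prover is never left without a
move, so this leads to a position $(v,I,W,X,L,e,b)$ and a move $(A,a,W',b')$.
Define $\Theta(h)=A$. The four claims then hold at $h$:
\begin{itemize}
\item[(W)] Along a play of $\Out(h)$, the third component contains $W'$ from the
next position on, and some later position is accepting. So the play is won by
all of $W'\supseteq W$.
\item[(X)] If Challenger always picks the vertex $a$ of Prover's current move,
he builds a play of $\Out(h)$ along which $X$ is constant. Some position on it
is accepting.
\item[(L)] Along a play of $\Dev_j(h)$, a player $j\in L$ stays in $L$. Since
Prover always has a move, $j$ never enters $I$.
\item[(B)] Along a play of $\Out(h)$, the inequalities $c(v,A)+b'\le b$ bound
every partial sum of penalties by the budget at $h$.
\end{itemize}
At $h=v_0$, the claims give both winning conditions and $\MPen\le m$. Claim~(B)
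after blocked steps gives $\RPen\le r$, by Lemma~\ref{lem:ret}. Finally, let
$h\in\Hist_i$ have $e=1$. If $i\in W'$, we have just seen that $i$ wins every
play of $\Out(h)$. If $i\notin W'$, then $i\in L$ at every $hu$ with
$\Theta(h)\neq\{u\}$, and (L) applies there. So $h$ is stable, and $\Theta$ is a
solution.

$(\Rightarrow)$ Let $\Theta$ be a solution. Prover keeps the four claims true
for $\Theta$. They hold initially. If they hold at $h\in\Hist_i$, then
$L\cap I=\emptyset$ by (L), and she plays as follows:
\begin{itemize}
\item $A=\Theta(h)$ and $b'=b-c(v,A)$, where $\infty-k=\infty$. We have
$b'\in B$ by (B) and~\eqref{eq:pen}.
\item $W'$ is the set of players who win every play of $\Out(h)$. It contains
$W$ by (W).
\item $a$ is the first step of a shortest sequence of allowed steps from $h$ to
a history $g$ with $X\subseteq\Visit(g)$. Such a sequence exists by (X). If it
is empty, $a\in A$ is arbitrary.
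\end{itemize}
Let Challenger pick $u$. If $u\in A$, then $\Out(hu)\subseteq\Out(h)$ and
$\Dev_j(hu)\subseteq\Dev_j(h)$ for all $j$, which gives (W), and (L) for the
players of $L$. Claim (X) follows from the choice of $a$, and (B)
from~\eqref{eq:pen}. If $u\notin A$, then (W) and (X) are trivial, (B) follows
from Lemma~\ref{lem:ret}, and $\Dev_i(hu)\subseteq\Dev_i(h)$ gives (L) for
$L\cap\{i\}$. In both cases (L) also holds for $P$. Indeed, if $P=\{i\}$, then
$h$ is stable, $i\notin W'$ and $\Theta(h)\neq\{u\}$, so $i$ loses every play of
$\Dev_i(hu)$.

Hence every run of this strategy is infinite. It is won if it has infinitely
many blocked steps. Otherwise, $W$ eventually only grows and $X$ only shrinks.
So from some history $h$ on, all steps are allowed and $W$ and $X$ are constant.
The play belongs to $\Out(h)$, so eventually $W\subseteq I$ by (W). If
$X\ne\emptyset$, Challenger picks $a$ in every round after $h$, so the shortest
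sequence above gets shorter until $X\subseteq I$. From then on all positions are
accepting.
\end{proof}

\section{Computation of permissive equilibria}

The game $\HH$ has exponentially many positions, but only short runs need to be
examined.

\subsection{Short runs}

Let $K=2(3n+2)|V|\cdot\bigl(1+(n+1)^2|V|\bigr)$. This number depends neither on
the weights nor on the thresholds.

\begin{lemma}\label{lem:short}
If Prover wins $\HH$ from its initial position, then she has a positional
winning strategy under which every run repeats a position within $K$ rounds.
\end{lemma}

\begin{proof}
Write positions as $(s,b)$, where $b$ is the budget. Let $\RR$ and Prover's
strategy $f$ be given by Theorem~\ref{thm:det}. For $(s,b)\in\RR$, choose a
minimal budget $\mu(s,b)\le b$ such that $(s,\mu(s,b))\in\RR$, and put
\[
f^*(s,b)=f(s,\mu(s,b)).
\]
This move is legal at $(s,b)$. It leads to the same positions as it does from
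$(s,\mu(s,b))$, because step~3 of a round does not use $b$. So the runs of $f^*$
stay in $\RR$, and each allowed step from $(s,b)$ to $(s',b')$ satisfies
\begin{equation}\label{eq:mu}
b'\le\mu(s,b)\le b .
\end{equation}
The strategy $f^*$ is winning. Indeed, a run with infinitely many blocked steps
is won. In any other run the budget is eventually constant by~\eqref{eq:mu}.
From then on $\mu(s,b)=b$, so the run follows $f$ and is won.

Now take a prefix of a run of $f^*$ in which no position repeats, and cut it
into \emph{phases} at the blocked steps. Each phase but the first starts in a
position $(u,I,\emptyset,\emptyset,L,e_*,r)$ with $|L|\le1$. Since $I$ only
grows, it takes at most $n+1$ values. There are thus at most $1+(n+1)^2|V|$
phases.

Within a phase, $I$, $W$ and $L$ only grow, $X$ changes at most once, and $e$ is
constant. So $s$ takes at most $(3n+2)|V|$ values. If $(s,b)$ is followed later
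in the phase by $(s,b'')$, then $b''\le\mu(s,b)$ by~\eqref{eq:mu}, and so
$b''=\mu(s,b)$ by minimality. All occurrences of $s$ after the first one
therefore have the same budget, and $s$ occurs at most twice in the phase.
Altogether, the prefix has at most $K$ positions.
\end{proof}

\begin{remark}
For unary thresholds, $\mu$ is not needed. Under any strategy, the budget
changes at most $n(M+1)$ times in a phase, so a phase without repetition has at
most $(3n+2+n(M+1))|V|$ positions.
\end{remark}

\subsection{Decision problems over permissive equilibria}

\begin{theorem}\label{thm:main}
Problems~\ref{pb:1}, \ref{pb:2} and~\ref{pb:3} are in $\mathrm{PSPACE}$, for NEs
and for SPEs, even when weights and thresholds are written in binary.
\end{theorem}

\begin{proof}
An alternating machine simulates $\HH$ from its initial position. It chooses
Prover's moves existentially and Challenger's replies universally, and it
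records the positions. It halts when a position first repeats, when Prover has
no move, or after $K$ rounds. It accepts iff it has closed a cycle that contains
an accepting position. Positions and moves have polynomial size, and a round is
computed in polynomial time, so the machine runs in polynomial time.

Suppose that Prover wins $\HH$, and let the existential choices follow the
strategy of Lemma~\ref{lem:short}. Every computation closes a cycle. As the
strategy is positional, Challenger could repeat this cycle forever. As the
strategy is winning, the cycle contains an accepting position. So the machine
accepts.

Suppose that Prover does not win $\HH$, and let the universal choices follow a
positional winning strategy of Challenger (Theorem~\ref{thm:det}). No
computation closes a cycle containing an accepting position, since Prover could
repeat that cycle forever and win. So the machine rejects.

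By Theorem~\ref{thm:game}, the machine decides whether a solution exists. The
result follows because alternating polynomial time equals
$\mathrm{PSPACE}$~\cite{CKS81}.
\end{proof}

The two complexity theorems of~\cite{GM25} are special cases of
Theorem~\ref{thm:main}: take the thresholds in unary and, for NEs, take
$r=(\infty,\dots,\infty)$.

\section{Conclusion}

One B\"uchi game decides all six problems in polynomial space, whichever way the
thresholds are encoded. For the SPE versions of Problems~\ref{pb:2}
and~\ref{pb:3}, this bound is optimal. With infinite thresholds, they ask for an
ordinary SPE in which all players of $\Win$ win, and that problem is
PSPACE-complete (see~\cite[Table~1]{BBGT19}). We do not address lower bounds for
the other variants.

Lemmas~\ref{lem:stable} and~\ref{lem:ret} use nothing specific to reachability,
so they hold for arbitrary win-or-lose objectives. They may be a starting point
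for the extension to $\omega$-regular objectives proposed in~\cite{GM25}. The
winning condition of $\HH$ and the counting in Lemma~\ref{lem:short} would then
have to be replaced.

\end{document}
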